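\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Isolated elliptic equilibria]{Isolated elliptic equilibria from exact resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fayad and Saprykina that, for $d\geq 3$, every vector of $\R^d$ is the frequency of an elliptic equilibrium of a smooth Hamiltonian that is not KAM-stable. One construction covers all $d\geq3$, and it removes every quasi-periodic torus of dimension $d$ already for $d=3$. It is a Baire category version of the Anosov--Katok method in which each conjugacy exactly preserves an integrable Hamiltonian, so that no estimate on the conjugacies is needed.
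\end{abstract}

\maketitle

\section*{Introduction}

An elliptic equilibrium of a Hamiltonian flow is \emph{KAM-stable} when invariant Lagrangian tori fill a set of positive measure in each of its neighborhoods. KAM theory derives this property from non-degeneracy hypotheses. For an analytic Hamiltonian with a non-resonant frequency, R\"ussmann's condition on the Birkhoff normal form is enough \cite{EFK1}.

Herman asked in \cite{H} what remains true when the frequency is Diophantine and nothing else is assumed. In two degrees of freedom he proved that KAM-stability still holds, even in the $C^\infty$ category (see \cite{FK,EFK2}). In four or more degrees of freedom, Eliasson, Fayad and Krikorian \cite{EFK2} gave smooth counterexamples to the analogous statement for an invariant torus. Fayad and Saprykina \cite{FS} then treated equilibria, starting from three degrees of freedom. The related question of Lyapunov instability is studied in \cite{D} for smooth systems and in \cite{F,FPSS} for analytic ones. There one looks for particular orbits, whereas here all orbits have to be controlled.

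This note contains a short and self-contained proof of the two main theorems of \cite{FS}. Given $\om_0\in\R^d$, we consider smooth functions of $z=(x,y)\in\R^{2d}$ of the form
\[
(*)\qquad H(x,y)=\sca{\om_0,r}+\mathcal O^3(x,y),\qquad r_j=\tfrac12(x_j^2+y_j^2),
\]
and the flow $\Phi^t_H$ of the equations $\dot x=\partial_yH$, $\dot y=-\partial_xH$. All our flows are complete. We count $0$ as a third sign, different from $+$ and $-$.

\begin{defi}
The flow $\Phi_H^t$ is \emph{diffusive} if, for every $A>0$, one of its orbits meets both $\{|z|\leq A^{-1}\}$ and $\{|z|\geq A\}$.
\end{defi}

\begin{Main}\label{A}
Let $d\geq 3$ and $\om_0\in\R^d$. There is $H\in C^\infty(\R^{2d})$ of the form $(*)$ whose flow has no invariant torus of dimension $d$, in the following sense. Each manifold $\{r_i=0\}$ is foliated by invariant tori of dimension at most $d-1$, and every orbit outside these manifolds accumulates on one of them or at infinity.

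If two coordinates of $\om_0$ have different signs, the flow can in addition be taken diffusive.
\end{Main}

In \cite{FS} this is stated for $d\geq4$. We have not seen the case $d=3$ in the literature. The statement of \cite{FS} for $d=3$ is the following one, which we also prove.

\begin{Main}\label{B}
Let $\om_0\in\R^3$ and $a_n=3^n$, $n\in\Z$. There is $H\in C^\infty(\R^6)$ of the form $(*)$ for which the manifolds $\{r_i=0\}$ and $\{r_3=a_n\}$ are foliated by invariant tori, while every other orbit accumulates on one of these manifolds or at infinity.

If two coordinates of $\om_0$ have different signs, and we number them $1$ and $2$, the flow can in addition be taken diffusive.
\end{Main}

\begin{rem}
In Theorem \ref{A}, every compact minimal set meets $\bigcup_i\{r_i=0\}$, hence lies in one of the tori of dimension at most $d-1$. In particular there is no quasi-periodic torus of dimension $d$. The numbering convention of Theorem \ref{B} is also made in \cite{FS}, and it cannot be avoided. Indeed, if $\om_{0,1}\om_{0,2}>0$, the conservation of energy and the invariance of the sets $\{r_3=a_n\}$ make the origin Lyapunov stable.
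\end{rem}

We keep the framework of \cite{FS}: the conjugation method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. From \cite{EFK2} we take the idea of a frequency map that follows a broken line. Two changes shorten the argument.

First, we do not fix the integrable Hamiltonian. We let it vary in an explicit affine space where exact resonances are dense, as the rotation varies in \cite{AK,FH}. This replaces the Liouville conditions and the $C^s$ estimates. The frequency changes only across thin slabs, tilted so that they do not meet in the action space. This choice allows us to treat all $d\geq3$ at once.

Second, one step of the scheme uses a single flow, that of $\chi(r)\sin\sca{k,\theta}$, in place of the long compositions of maps in \cite{FS}. We only need to know this flow where the sine vanishes, and there it moves the actions along straight lines. Invariant lines of resonant monomials play a similar role in \cite{F}.

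\section{Notations}

\noindent -- We fix $d\geq3$ and $\om_0\in\R^d$, and let $P=(0,\infty)^d$.

\smallskip
\noindent -- For $B\subset[0,\infty)^d$ we write $\wt B=\{z\in\R^{2d}: r(z)\in B\}$. The torus $\{r=\rho\}$ is denoted by $\cT(\rho)$. Its dimension is the number of nonzero coordinates of $\rho$. Functions of $r$ are also viewed as functions on $\R^{2d}$, and their flows preserve every $\cT(\rho)$.

\smallskip
\noindent -- On $\wt P$ we use angles $\theta_j\in\R/2\pi\Z$, with $(x_j,y_j)=\sqrt{2r_j}\,(\sin\theta_j,\cos\theta_j)$. The equations of motion become $\dot\theta=\partial_rH$, $\dot r=-\partial_\theta H$.

\smallskip
\noindent -- We identify $\R^3$ with $\R^3\times\{0\}\subset\R^d$, and $\bar w$ is the projection of $w\in\R^d$ to $\R^3$. For a function $g$ of $r$ we put $\partial_kg=\sca{k,\partial_r g}$.

\smallskip
\noindent -- Orbits and invariance refer to all times $t\in\R$. If $V$ is symplectic, the orbits of $H\circ V$ are the images by $V^{-1}$ of those of $H$.

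\smallskip
\noindent -- $\cE$ is the space of $H\in C^\infty(\R^{2d})$ with $\sup_z|\nabla H(z)|/(1+|z|)<\infty$. This seminorm and the $C^s$ norms on balls make it a Fr\'echet space. For $H\in\cE$ the flow is complete, and $\Phi^t_H(z)$ is continuous in $(H,t,z)$. If $V$ is a compactly supported diffeomorphism, $H\mapsto H\circ V$ is a continuous linear map of $\cE$.

\section{Orbits accumulating the boundary and diffusive orbits}

Fix an open set $\Omega\subset P$. It is the region of the action space where the tori will be destroyed. We shall take $\Omega=P$ for Theorem \ref{A}, and for Theorem \ref{B}
\[
\Omega=\Omega_*:=\{r\in P: r_3\neq 3^n\text{ for all }n\in\Z\}.
\]

\subsection{The integrable Hamiltonians.}
For $n\geq1$, define the affine function $\ell_n$ and its gradient $v_n$ by
\[
\ell_n(r)=3^nr_3-2^{-n}r_1-4^{-n}r_2-1,\qquad v_n=(-2^{-n},-4^{-n},3^n).
\]
On $[0,\infty)^d$ we have
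\begin{equation}\label{nested}
\ell_{n+1}\geq3\ell_n+2 .
\end{equation}
Hence the closed sets $F_n=\{r\in[0,\infty)^d:\ell_n(r)\geq0\}$ increase with $n$. Their union contains $P$. With $F_0=\emptyset$, let
\[
C_n=(\Omega\cap F_n)\setminus F_{n-1},\qquad
N_n=\{r\in\Omega:\ell_{n+1}(r)>1\}\setminus F_{n-1}.
\]
By \eqref{nested}, the open set $N_n$ contains $C_n$, and
\begin{equation}\label{position}
\text{on }N_n:\qquad \ell_m<0\ \text{ for }m<n,\qquad \ell_m>1\ \text{ for }m>n.
\end{equation}

Choose $\varphi\in C^\infty(\R)$ with $\varphi(s)=0$ for $s\leq0$ and $\varphi(s)=s$ for $s\geq1$. Let $\cF$ be the set of all functions
\[
h(r)=\sca{\om_0,r}+\sum_{m\geq1}c_m\,\varphi(\ell_m(r)),
\]
where finitely many of the real numbers $c_m$ are nonzero. Since $\varphi'$ is bounded, $\cF\subset\cE$. Put
\[
w_n(h)=\om_0+\sum_{m>n}c_mv_m .
\]
We shall use two properties of this family.

\smallskip
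\noindent{\bf (F1)} \emph{If $\sca{k,v_n}=0$, then $\partial_kh$ is constant on $N_n$, equal to $\sca{k,w_n(h)}$.}

Indeed, \eqref{position} gives $\partial_r h=w_n(h)+c_n\varphi'(\ell_n)v_n$ on $N_n$.

\smallskip
\noindent{\bf (F2)} \emph{The vectors $v_{n+1},v_{n+2},v_{n+3}$ form a basis of $\R^3$. Thus an arbitrarily small change of $c_{n+1},c_{n+2},c_{n+3}$ makes $\bar w_n(h)$ rational.}

Indeed, their determinant is a nonzero multiple of the Vandermonde determinant of $\frac12,\frac14,3$.

\subsection{Their conjugates.}
Let $\cU$ be the group of symplectomorphisms of $\R^{2d}$ that have compact support in $\wt\Omega$ and map each $\wt F_n$ onto itself. Let
\[
\cH=\{h\circ V: h\in\cF,\ V\in\cU\},
\]
and let $\bar\cH$ be the closure of $\cH$ in $\cE$. It is a nonempty Baire space. Every $H\in\bar\cH$ has the following properties:
\begin{itemize}
\item[(i)] $H-\sca{\om_0,r}$ is flat at the origin, so $H$ is of the form $(*)$;
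\item[(ii)] the torus $\cT(\rho)$ is invariant for every $\rho\in[0,\infty)^d\setminus\Omega$;
\item[(iii)] each $\wt F_n$ is invariant.
\end{itemize}
For $H=h\circ V$, (i) holds because $\ell_m(0)=-1$ and $V$ is the identity near $0$, and (ii), (iii) follow from $\Phi^t_H=V^{-1}\circ\Phi^t_h\circ V$. All three are closed conditions, so they pass to $\bar\cH$.

\begin{theo}\label{generic}
There is a dense $G_\delta$ set $\cD\subset\bar\cH$ such that no orbit of any $H\in\cD$ is contained in a compact subset of $\wt\Omega$.

If $\Omega\supset\Omega_*$ and $\om_{0,1}$, $\om_{0,2}$ have different signs, $\cD$ can be chosen so that all its elements have diffusive flows.
\end{theo}

\begin{proof}[Proof that Theorem \ref{generic} implies Theorems \ref{A} and \ref{B}]
If two coordinates of $\om_0$ have different signs, number them $1$ and $2$. Take $\Omega=P$ for Theorem \ref{A} and $\Omega=\Omega_*$ for Theorem \ref{B}, and let $H\in\cD$. By (i), $H$ is of the form $(*)$. The complement of $\wt\Omega$ is the union of the manifolds listed in the theorem, and by (ii) these are foliated by the invariant tori $\cT(\rho)$.

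Consider the forward or the backward half of an orbit in $\wt\Omega$. If it is bounded, its limit set is nonempty, compact and invariant, so this set is not contained in $\wt\Omega$. Hence each half-orbit accumulates at infinity or on one of the listed manifolds. The claims on diffusion follow from the second part of Theorem \ref{generic}.
\end{proof}

\section{Proof for all $d\geq3$}

One step of the conjugation scheme is contained in the next proposition.

\begin{prop}\label{step}
Let $h\in\cF$, $n\geq1$, and let $K\subset N_n$ be compact. Suppose that $k\in\Z^3\setminus\{0\}$ is orthogonal to $v_n$ and to $w_n(h)$. Then there are $H\in\cH$ arbitrarily close to $h$ such that
\begin{enumerate}
\item no orbit of $H$ is contained in $\wt K$;
\item for every segment $[p,q]\subset K$ parallel to $k$, some orbit of $H$ meets both $\cT(p)$ and $\cT(q)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{generic}]
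For a compact set $K\subset C_n$, let
\[
\cD(K)=\{H\in\bar\cH:\text{no orbit of $H$ is contained in }\wt K\}.
\]
This set is open. Indeed, if $H_j\to H$ and the $H_j$-orbit of $z_j$ lies in $\wt K$, then so does the $H$-orbit of any limit point of $(z_j)$.

To see that it is dense, let $h\in\cF$ and $V\in\cU$. As $V$ preserves $\wt C_n$, the set $K'=r(V(\wt K))$ is a compact subset of $C_n\subset N_n$. By (F2) we may assume, after an arbitrarily small change of $h$, that $\bar w_n(h)$ is rational. Since $v_n$ is rational too, some $k\in\Z^3\setminus\{0\}$ is orthogonal to both. Proposition \ref{step} gives $H\in\cH$ arbitrarily close to $h$ with no orbit in $\wt{K'}$. Then $H\circ V$ belongs to $\cD(K)$ and is arbitrarily close to $h\circ V$.

Each $C_n$ is closed in the open set $\Omega\setminus F_{n-1}$. So it has a sequence of compact subsets $K_{n,j}$ such that any compact subset of $C_n$ lies in one of them. By Baire's theorem, $\cD=\bigcap_{n,j}\cD(K_{n,j})$ is a dense $G_\delta$ set. Suppose that an orbit of $H\in\cD$ has compact closure $\Lambda\subset\wt\Omega$, and let $n$ be the least index such that $\Lambda$ meets $\wt F_n$. By (iii), $\Lambda\cap\wt F_n$ is a nonempty compact invariant subset of $\wt C_n$. It lies in some $\wt K_{n,j}$, a contradiction. This proves the first part.

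\smallskip
For the second part, let $\cD_A$ be the open set of $H\in\bar\cH$ with an orbit that meets both $\{|r|<A^{-1}\}$ and $\{|r|>A\}$. It suffices to show that $\cD_A$ is dense for every integer $A\geq1$, and to intersect $\cD$ with all these sets. Let again $h\in\cF$ and $V\in\cU$. We look for a long resonant segment that starts near the origin and avoids the support of $V$.

Let $e_3=(0,0,1)$ and $u=\bar\om_0\times e_3=(\om_{0,2},-\om_{0,1},0)$. By the hypothesis on the signs, there is $L\in\R$ such that $Lu$ has nonnegative coordinates and $|Lu|>A$. Fix $0<\delta<(dA)^{-1}$. Let $p_n\in P$ have third coordinate $2\cdot3^{-n}$ and all other coordinates equal to $\delta$, and put
\[
q_n(w)=p_n+L\,\bar w\times 3^{-n}v_n,\qquad w\in\R^d .
\]
Since $3^{-n}v_n\to e_3$, the segments $[p_n,q_n(\om_0)]$ converge to $[p,p+Lu]$, where $p=\lim p_n$. On this limit all coordinates but the third are at least $\delta$, and $|p|<A^{-1}$, $|p+Lu|>A$. Moreover, $\ell_n$ is constant on the $n$-th segment and $\ell_n(p_n)\to1$. As $r_1$ and $r_2$ stay bounded, $3^nr_3\to2$ uniformly on these segments. So for all large $n$, the vector $w=\om_0$ satisfies
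\begin{equation}\label{segment}
[p_n,q_n(w)]\subset W_n,\qquad |p_n|<A^{-1},\qquad |q_n(w)|>A,
\end{equation}
where $W_n$ is the open set $\{r\in P: 3^{-n}<r_3<3^{1-n},\ \ell_n(r)>0\}$. Note that $W_n\subset\Omega_*\subset\Omega$ and that $\ell_{n-1}<0$ on $W_n$. Hence $W_n\subset C_n\subset N_n$.

Fix such an $n$, so large that also $w_n(h)=\om_0$ and $V$ is the identity on $\wt W_n$. Condition \eqref{segment} is open in $w$. By (F2), after an arbitrarily small change of $h$, the vector $w=w_n(h)$ satisfies \eqref{segment} and $\bar w$ is rational. The segment $K=[p_n,q_n(w)]$ is then parallel to the nonzero rational vector $\bar w\times v_n$, an integer multiple $k\in\Z^3\setminus\{0\}$ of which is orthogonal to $v_n$ and $w$. Proposition \ref{step} gives $H\in\cH$ arbitrarily close to $h$ with an orbit that meets $\cT(p_n)$ and $\cT(q_n(w))$. Since $V$ is the identity on these tori, $H\circ V\in\cD_A$.
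\end{proof}

It remains to prove Proposition \ref{step}. The conjugacy is provided by the following lemma.

\begin{lem}\label{stretch}
Let $N\subset P$ be open, $K\subset N$ compact and $k\in\Z^d\setminus\{0\}$. There is a symplectomorphism $U$ of $\R^{2d}$, with compact support in $\wt N$, such that for every smooth function $g$ of $r$:
\begin{itemize}
\item[(a)] if $\partial_kg\equiv0$ on $N$, then $g\circ U=g$;
\item[(b)] if $\partial_kg$ has no zero in $N$, then $H=g\circ U^{-1}$ satisfies conclusions {\rm(1)} and {\rm(2)} of Proposition \ref{step}.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{step}]
Take $U$ from Lemma \ref{stretch} with $N=N_n$. By (a) and (F1), we have $\ell_n\circ U=\ell_n$ and $h\circ U=h$. In particular $U$ preserves $\wt F_n$. It also preserves $\wt F_m$ for $m\neq n$, since by \eqref{position} its support is either disjoint from $\wt F_m$ or contained in it. Thus $U\in\cU$.

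By (F2) there is $m>n$ with $\sca{k,v_m}\neq0$. For $\eps\neq0$, the function $h_\eps=h+\eps\,\varphi\circ\ell_m$ belongs to $\cF$, and $\partial_kh_\eps=\eps\sca{k,v_m}\neq0$ on $N_n$. By (b),
\[
H_\eps:=h_\eps\circ U^{-1}=h+\eps\,\varphi\circ\ell_m\circ U^{-1}\in\cH
\]
satisfies (1) and (2). As $U$ does not depend on $\eps$, we have $H_\eps\to h$ when $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stretch}]
Choose a smooth function $\chi\geq0$ with compact support in $N$ and equal to $1$ on $K$, and a number $T>\diam K$. Let $U$ be the time-$T$ map of the Hamiltonian $\chi(r)\sin\sca{k,\theta}$, extended by $0$ outside $\wt N$. Its equations of motion are
\begin{equation}\label{motion}
\dot r=-\chi(r)\cos\sca{k,\theta}\;k,\qquad \dot\theta=\sin\sca{k,\theta}\;\partial_r\chi(r).
\end{equation}
The actions move only inside $N$ and only in the direction $k$, which gives (a).

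For (b), let $\psi^t$ be the flow of the vector field $\chi(r)k$ on $\R^d$, and let
\[
J(\rho)=\{\psi^t(\rho):|t|\leq T\}.
\]
This is the segment of the line $\rho+\R k$ with endpoints $\psi^{\pm T}(\rho)$. Every orbit of $H$ has the form $U(\gamma)$, where $\gamma$ is an orbit of $g$ in some torus $\cT(\rho)$. We claim that
\begin{equation}\label{claim}
r(U(\gamma))\supset J(\rho).
\end{equation}
If $\rho\notin N$, both sides are $\{\rho\}$. If $\rho\in N$, the angle $\sca{k,\theta}$ turns along $\gamma$ at the constant speed $\partial_kg(\rho)\neq0$, so it takes the values $0$ and $\pi$ modulo $2\pi$. For these two values, \eqref{motion} reduces to $\dot\theta=0$ and $\dot r=\mp\chi(r)k$. Therefore $r(U(\gamma))$ contains both endpoints of $J(\rho)$. Since it is a connected subset of $\rho+\R k$, the claim follows.

If $J(\rho)$ were contained in $K$, where $\chi=1$, its length would be $2T|k|>\diam K$. This is impossible, so \eqref{claim} implies (1). Finally, let $[p,q]\subset K$ with $q=p+tk$. Then $|t|\leq\diam K<T$ and $q=\psi^t(p)$, so $J(p)$ contains $p$ and $q$. Now \eqref{claim} with $\rho=p$ gives (2).
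\end{proof}

\begin{rem}
For $d=3$, the arXiv version of \cite{FS} starts from the integrable Hamiltonian $\sca{\om_0+f(r_3),r}$, in which the frequency changes across the parallel planes $r_3=\mathrm{const}$. That model does not seem to support the argument. Where $f_1,f_3$ are constant and $f_2'\neq0$, its isoenergetic determinant is $(\om_{0,1}+f_1)^2(f_2')^2\neq0$, so a set of tori of positive measure survives every sufficiently small perturbation. The functions in $\cF$ avoid this obstruction, since on each $N_n$ their frequency map takes its values in a line.
\end{rem}

\end{document}
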